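# Positive isometries of noncommutative Marcinkiewicz spaces: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fang, Gao, Huang and Sukochev proved that a positive surjective isometry of a noncommutative quasi-Banach Marcinkiewicz space is a scalar multiple of a Jordan $*$-automorphism. We give a short proof, based on the observation that the order and the quasi-norm directly identify the multiples of projections. The proof also removes their integrability assumption on the weight.

## 1. Introduction

Let $\mathcal M\neq0$ be a von Neumann algebra with a faithful normal semifinite trace $\tau$. Let $\mathcal S$ be the $*$-algebra of $\tau$-measurable operators, and let $P$ be the set of projections of finite trace. For $x\in\mathcal S$ put
$$d_x(\lambda)=\tau\big(1_{(\lambda,\infty)}(|x|)\big),\qquad \mu(t;x)=\inf\{\lambda\ge0:d_x(\lambda)\le t\}.$$

Throughout, $\Phi:[0,\infty)\to[0,\infty)$ is unbounded and *admissible*: it is non-decreasing and right-continuous, vanishes exactly at $0$, and satisfies $\Phi(2t)\le C\Phi(t)$. The Marcinkiewicz space is the quasi-normed space
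$$E=M_\Phi(\mathcal M,\tau)=\Big\{x\in\mathcal S:\ \|x\|:=\sup_{t>0}\Phi(t)\mu(t;x)<\infty\Big\}.$$
Write $\Psi(t)=\Phi(t-)$, with $\Psi(0)=0$ and $\Psi(\infty)=\infty$. A Jordan $*$-automorphism is a linear bijection that preserves adjoints and squares. We consider two cases:

- **(N)** $\mathcal M$ is non-atomic and $\Phi$ is strictly increasing. Then $\Psi$ is strictly increasing too.
- **(A)** $\mathcal M$ is atomic and every atom has trace $1$. Then $\mathcal S=\mathcal M$.

**Theorem 1.** *Assume (N) or (A). A linear map $T:E\to E$ is a positive surjective isometry if and only if $T=bJ|_E$, where $J$ is a normal Jordan $*$-automorphism of $\mathcal S$ and there is a constant $c>0$ such that $b>0$ and*
$$d_{Jx}=c\,d_x\quad(x\in\mathcal S),\qquad b\,\Psi(cs)=\Psi(s)\quad(s\in\tau(P)).\tag{1}$$
*In particular, $\tau(Jp)=c\,\tau(p)$ for every projection $p$. In case (A), and whenever $\tau(1)<\infty$, we have $b=c=1$, so $J$ preserves singular value functions.*

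### Previous results

Theorem 1 contains the main theorem of Fang, Gao, Huang and Sukochev, in both its non-atomic and its atomic form [6, Theorems 1.6 and 1.7]. In case (N) they also assume $1/\Phi\in(L_1+L_\infty)(0,\infty)$. Their proof, the only one I know, has five parts.

1. They extend Abramovich's theorem [1], that $T^{-1}$ is positive, to all quasi-Banach symmetric operator spaces. This uses Hardy convexity of noncommutative $L_p$ for $p<1$ and an interpolation argument on a strip.
2. They classify the extreme points of the positive unit ball.
3. They deduce that $T$ preserves disjointness.
4. They apply the representation theory of Huang, Sukochev and Zanin [8], which gives a central weight.
5. They show that the weight is scalar and pass to unbounded operators.

For weak $L_p$, that is $\Phi(t)=t^{1/p}$, positivity can be dropped. Over $\sigma$-finite non-atomic algebras, all surjective isometries were classified in [6] for $p>1$ and by Wang and Luo [11] for $p\le1$. Wang and Luo also treat arbitrary finite traces. For infinite traces they recognize multiples of partial isometries by analysing $\sup_{\|z\|\le r}\|x+z\|$, using the homogeneity of $t^{1/p}$. The general theorems on positive isometries in [7, 8] require strict monotonicity properties that Marcinkiewicz quasi-norms lack.

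### What is new

The main contribution is the proof, which rests on two elementary observations.

- Positivity of $T^{-1}$ follows by estimating the quasi-norm of one explicit operator (Step 1).
- In case (N), the order-minimal elements of the positive unit sphere are exactly the normalized projections (Step 2). In case (A), atoms detect projections just as directly.

Thus a multiple of $T$ permutes $P$, and a routine extension finishes the proof. We need no complex analysis, no extreme points of balls and no representation theorem for disjointness-preserving maps. No result of [6, 7, 8, 11] is used.

The statement also improves, since the hypothesis $1/\Phi\in L_1+L_\infty$ disappears. For example, Theorem 1 describes the positive surjective isometries of weak $L_p$ over every non-atomic semifinite algebra, for all $0<p<\infty$, with $c=b^{-p}$. The method of [6] cannot reach $p\le1$, because the positive unit ball then has no nonzero extreme point.

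An independent appendix gives a direct proof of the extreme point theorems [6, Theorems 1.2–1.5]. We do not treat non-positive isometries, or Abramovich's theorem for general symmetric spaces.

## 2. Standard facts

Besides the spectral theorem, we use the following. For (F1) and (F2) see [4, 5, 10].

**(F1)** We have $\mu(t;x)>\lambda$ if and only if $t<d_x(\lambda)$. Also $d_{x^*}=d_x$, and $0\le x\le y$ implies $\mu(x)\le\mu(y)$. A sequence $x_n$ tends to $0$ in measure if and only if $d_{x_n}(\lambda)\to0$ for every $\lambda>0$. In this topology $\mathcal S$ is a complete metrizable topological $*$-algebra, its positive cone is closed, and $\mathcal M$ is dense. If $x_n\to x$ in measure, then $\mu(t;x_n)\to\mu(t;x)$ at every continuity point of $\mu(x)$.

**(F2)** The $*$-algebra $\mathcal F=\bigcup_{e\in P}e\mathcal Me$ is norm dense in $L_1=L_1(\mathcal M,\tau)$. It is weak\* dense in $\mathcal M=L_1^*$, where the pairing is $\tau(xy)$.

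**(F3)** (Kadison [9, Theorem 10].) A Jordan $*$-automorphism of $\mathcal M$ is the direct sum of a $*$-isomorphism on $k\mathcal M$ and a $*$-anti-isomorphism on $(1-k)\mathcal M$, for some central projection $k$.

By (F1), the quasi-norm is monotone on the positive cone $E_+$, and
$$\|x\|=\sup_{\lambda>0}\lambda\,\Psi(d_x(\lambda))\qquad(x\in\mathcal S).\tag{2}$$
In particular $\|e\|=\Psi(\tau(e))$ for a projection $e$. Also $d_x(\lambda)<\infty$ for all $x\in E$ and $\lambda>0$.

## 3. Proof of Theorem 1

**Sufficiency.** Positive elements of $\mathcal S$ are squares of self-adjoint ones. Hence a Jordan $*$-automorphism $J$ of $\mathcal S$ is an order automorphism, and in particular it is normal. If (1) holds, then (2) gives $\|bJx\|=\|x\|$ for all $x\in\mathcal S$, infinite values included. So $bJ$ maps $E$ isometrically onto $E$.

For necessity, let $T$ be a positive surjective isometry.

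### Step 1. The inverse of $T$ is positive

Let $Tx\ge0$. Since $T$ is injective and preserves adjoints, $x$ is self-adjoint. Suppose that $x_-\ne0$. After multiplying $x$ by a positive number, we may assume that $e=1_{(1,\infty)}(x_-)\in P$ is nonzero. Put $z=x_+$. Then $ez=0$ and $z-e\ge x$, so $T(z-e)\ge0$.

Choose $K>0$ such that $f=1_{(K,\infty)}(z)\in P$ satisfies
$$\|f\|<\|e+f\|.$$
In case (N) any $K$ works. In case (A), $z$ is bounded, and we take $K$ so large that $f=0$.

For $0<\varepsilon<1/(K+1)$ consider
$$y=e+f+\varepsilon(z-e)=(1+\varepsilon z)f+(1-\varepsilon)e+\varepsilon z(1-f).$$
The first expression gives $Ty\ge T(e+f)\ge0$, and therefore $\|y\|\ge\|e+f\|$.

In the second expression the three summands are positive and have orthogonal supports. Their nonzero spectra are listed in decreasing order. Hence
$$\mu(t;y)=\begin{cases}1+\varepsilon\mu(t;z),&t<\tau(f),\\ 1-\varepsilon,&\tau(f)\le t<\tau(e+f),\\ \varepsilon\mu(t-\tau(e);z)=\varepsilon\mu(t;z+Ke),&t\ge\tau(e+f).\end{cases}$$
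It follows that
$$\|y\|\le\max\big\{\|f\|+\varepsilon\|z\|,\ (1-\varepsilon)\|e+f\|,\ \varepsilon\|z+Ke\|\big\}.$$
For small $\varepsilon$ this is less than $\|e+f\|$, a contradiction. Thus $x\ge0$, and $T$ is an order automorphism of $E$.

### Step 2. There is $b>0$ such that $T(P)=bP$

**Case (N).** Call $a\in E_+$ *minimal* if $0\le y\le a$ and $\|y\|=\|a\|$ imply $y=a$. (In Banach lattice theory these are called points of lower monotonicity.) By Step 1, both $T$ and $T^{-1}$ preserve minimality.

*Claim. The minimal elements are exactly the nonnegative multiples of members of $P$.*

Let $e\in P$ and $0\le y\le e$ with $y\ne e$. The projections $1_{(\theta,\infty)}(y)$, $0<\theta<1$, lie under $e$ and cannot all equal $e$. So $d_y(\theta)<\tau(e)$ for some $\theta\in(0,1)$. Splitting the supremum in (2) at $\theta$ gives
$$\|y\|\le\max\{\theta\|e\|,\ \Psi(d_y(\theta))\}<\|e\|.$$
Hence $e$ and its nonnegative multiples are minimal.

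Conversely, suppose that $a\in E_+$ is not a multiple of a projection. Choose $\lambda$ strictly between two positive points of its spectrum. The operators
$$a_1=\min(a,\lambda),\qquad a_2=a\,1_{(\lambda,\infty)}(a)$$
satisfy $0\le a_i\le a$ and $a_i\ne a$. We have $d_a=d_{a_1}$ on $(0,\lambda)$ and $d_a=d_{a_2}$ on $[\lambda,\infty)$. By (2), $\|a\|=\max\{\|a_1\|,\|a_2\|\}$, so $a$ is not minimal. This proves the claim.

For nonzero $e\in P$ we can therefore write $Te=b_ee'$, with $b_e>0$ and $0\neq e'\in P$. Let $0\ne e\le f\in P$ with $e\ne f$. Positivity gives $e'\le f'$, and injectivity gives $e'\ne f'$. The operator
$$T(f-e)=b_f(f'-e')+(b_f-b_e)e'$$
is a multiple of a projection. Since $b_f-b_e\neq b_f$, this forces $b_e=b_f$.

Any two members of $P$ lie under a third, namely their supremum. So $b_e$ is a constant $b$, and $T(P)\subset bP$. If $0\ne q\in P$, the claim gives $T^{-1}(bq)=\alpha e$ with $\alpha>0$ and $e\in P$. Then $q=\alpha e'$, so $\alpha=1$. Hence $T(P)=bP$.

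**Case (A).** Every $a\in E_+$ has the form $\sum_i\lambda_iq_i$, with $\lambda_i>0$ and orthogonal atoms $q_i$. So the extreme rays of $E_+$ are exactly those spanned by atoms. All atoms have quasi-norm $\Psi(1)$, and therefore $T$ permutes the atoms.

For an atom $q$ let
$$m(a,q)=\max\{t\ge0:tq\le a\},$$
the strength function of Busch and Gudder [2]. If $a$ is a projection, then $m(a,q)\in\{0,1\}$ for every $q$, because $tq\le a$ with $t>0$ forces $q\le a$ and $t\le1$. The converse holds because $m(a,q_i)=\lambda_i$. Since $m(Ta,Tq)=m(a,q)$, we get $T(P)=P$. So $b=1$.

### Step 3. Extension to a Jordan automorphism

Put $U=T/b$. This is an order automorphism of $E$ with $U(P)=P$. If $e,f\in P$ are orthogonal, then $Ue+Uf$ is a projection, so $Ue$ and $Uf$ are orthogonal. The passage from such a map to a Jordan map follows classical lines (compare [9, 12]); we give the details.

*The trace.* There is $c>0$ such that $\tau(Ue)=c\,\tau(e)$ for all $e\in P$. In case (A) this holds with $c=1$, since $U$ permutes the atoms. In case (N) we use
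$$b\,\Psi(\tau(Ue))=\|Te\|=\|e\|=\Psi(\tau(e)).$$
It shows that $\tau(Ue)=h(\tau(e))$ for a strictly increasing function $h$ on the interval $\tau(P)$. A projection of trace $s+t$ splits into orthogonal projections of traces $s$ and $t$. So $h$ is additive, and hence linear. In both cases the displayed identity now gives the second formula in (1).

*The map on $\mathcal F$.* For $e\in P$ and self-adjoint $x\in e\mathcal Me$, we have
$$-\|x\|_\infty Ue\le Ux\le\|x\|_\infty Ue.$$
Thus $U$ maps $e\mathcal Me$ into $(Ue)\mathcal M(Ue)$, continuously for the operator norm. The identities
$$U(x^2)=(Ux)^2,\qquad\tau(Ux)=c\,\tau(x),\qquad\|Ux\|_1=c\|x\|_1$$
hold for real linear combinations of orthogonal projections under $e$. By spectral approximation they hold for all self-adjoint $x\in\mathcal F$. The same argument applies to $U^{-1}$. So $U$ restricts to a Jordan $*$-automorphism of $\mathcal F$, and polarization gives
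$$\tau\big((Ux)(Uy)\big)=c\,\tau(xy)\qquad(x,y\in\mathcal F).\tag{3}$$

*Extension to $\mathcal M$.* Both $U$ and $U^{-1}$ are $L_1$-bounded on $\mathcal F$, as one sees by taking real and imaginary parts. So $cU^{-1}|_{\mathcal F}$ extends to a bounded invertible operator on $L_1$. Its adjoint is a weak\* continuous bijection $J:\mathcal M\to\mathcal M$ with
$$\tau\big((Jx)y\big)=c\,\tau(x\,U^{-1}y)\qquad(x\in\mathcal M,\ y\in\mathcal F).$$
By (3), $J=U$ on $\mathcal F$. The involution is weak\* continuous, and multiplication is separately weak\* continuous. So (F2) shows that $J$ is a Jordan $*$-automorphism of $\mathcal M$.

Every projection $p$ is the supremum of an increasing net in $P$, so $\tau(Jp)=c\,\tau(p)$. With $k$ as in (F3), we have $|Jx|=J(k|x|+(1-k)|x^*|)$. Taking traces of spectral projections gives
$$d_{Jx}=c\,(d_{kx}+d_{(1-k)x^*})=c\,d_x\qquad(x\in\mathcal M).$$

*Extension to $\mathcal S$.* The last identity shows that $J$ and $J^{-1}$ are continuous in measure. By (F1), they extend to mutually inverse Jordan $*$-automorphisms of $\mathcal S$. The identity is equivalent to $\mu(ct;Jx)=\mu(t;x)$ for $t>0$. This extends to every $x\in\mathcal S$, first at common continuity points by (F1), and then at all $t$ by right-continuity. So (1) holds.

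*Conclusion.* By the sufficiency part, $J|_E$ is an order automorphism of $E$. So is $U$, and the two agree on $\mathcal F$. For $x\in E_+$, the operators $x_n=x\,1_{(1/n,n]}(x)\in\mathcal F$ increase and converge to $x$ in measure. Since the positive cone is closed, $x=\sup_nx_n$ in $E$. Order automorphisms preserve suprema, so
$$Ux=\sup_nUx_n=\sup_nJx_n=Jx.$$
As $E_+$ spans $E$, we obtain $T=bJ|_E$.

We have already seen that $b=c=1$ in case (A). If $\tau(1)<\infty$, then $J1=1$ gives $c=1$, and (1) gives $b=1$. ∎

## Appendix. The extreme point theorems

Nothing here is needed for Theorem 1. We assume one of the following:

- $\mathcal M$ is non-atomic and $w=1/\Phi$ is integrable near $0$. Here $\Phi$ need not be strictly increasing.
- (A) holds, and $w=1/\Psi(n+1)$ on $[n,n+1)$ for $n=0,1,\dots$.

In both cases the unit ball of $E$ is $B=\{x:\mu(x)\le w\}$. Put $B_+=B\cap E_+$.

**Theorem 2** ([6, Theorems 1.2–1.5]). *An element $x\in B$ is extreme in $B$ if and only if $\mu(x)=w$ on $(0,\tau(1))$. An element $x\in B_+$ is extreme in $B_+$ if and only if $\mu(x)=w$ on $(0,d_x(0))$.*

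In [6], sufficiency is deduced from results of Chilin, Krygin and Sukochev [3]. We argue directly, through the equality case of Ky Fan's maximum principle. For necessity we use essentially the perturbations of [6].

*Proof. Sufficiency.* Let $x=(y_1+y_2)/2$, with $y_i\in B$ or $y_i\in B_+$ respectively. Then $\mu(y_i)\le\mu(x)$. In the positive case this uses that the support of $y_i$ lies under that of $x$.

Work over $M_2(\mathcal M)$, and write $\tau$ also for $\operatorname{Tr}\otimes\tau$. Put
$$\hat y=\begin{pmatrix}0&y\\y^*&0\end{pmatrix}.$$
Then $|\hat y|=\operatorname{diag}(|y^*|,|y|)$, and $\hat y$ is unitarily equivalent to $-\hat y$. So the positive part $\hat y_+$ has distribution function $d_y$ and upper right entry $y/2$.

Fix $\lambda>0$, and let $p=1_{(\lambda,\infty)}(\hat x)$ and $h_i=\hat y_i-\lambda$. Since $\tau(p)<\infty$, $w$ is integrable near $0$ and $w(\infty)=0$, all terms in
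$$\tau(ph_ip)\le\tau\big(p(h_i)_+p\big)\le\tau\big((h_i)_+\big)\le\tau\big((\hat x-\lambda)_+\big)$$
are finite. The average of the left side over $i=1,2$ equals the right side, so equality holds throughout. Hence $p(h_i)_-=0$ and $(1-p)(h_i)_+=0$, that is,
$$1_{(\lambda,\infty)}(\hat y_i)\le1_{(\lambda,\infty)}(\hat x)\le1_{[\lambda,\infty)}(\hat y_i).$$
This holds for every $\lambda>0$. Taking limits from the right shows that the first two projections are equal. Thus $(\hat y_i)_+=\hat x_+$, and $y_i=x$.

*Necessity.* Let $x=u|x|$ be the polar decomposition and put $r=d_x(0)$. Suppose that $\mu(x)\ne w$ somewhere on $(0,r)$. By right-continuity, there are $\varepsilon>0$ and a nonempty bounded interval $I=[t,t')$ on which $\varepsilon\le\mu(x)\le w-\varepsilon$. In case (A) we take integer endpoints.

Choose projections $p\le q$ of traces $t$ and $t'$ that commute with $|x|$ and carry its largest singular values. These are spectral projections $1_{(\lambda,\infty)}(|x|)$, enlarged if necessary by part of the eigenprojection at $\lambda$. The operators $|x|\pm\varepsilon(q-p)$ are positive and have the same distributions as the functions $\mu(x)\pm\varepsilon1_I\le w$. So $x\pm\varepsilon u(q-p)$ are distinct points of $B$, and they are positive if $x$ is. Hence $x$ is not extreme.

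It remains to show that $x$ is not extreme in $B$ when $r<\tau(1)$. In that case $u^*u$ is a finite projection, so $u$ extends to a unitary $v\in\mathcal M$. Take a nonzero $g\in P$ orthogonal to $u^*u$, and put $\varepsilon=w(r+\tau(g))$. The operators $x\pm\varepsilon vg$ have modulus $|x|+\varepsilon g$. This has the same distribution as $\mu(x)+\varepsilon1_{[r,r+\tau(g))}\le w$, so both operators lie in $B$. ∎

## References

1. Yu. A. Abramovich, *Isometries of normed lattices*, Optimizatsiya 43(60) (1988), 74–80.
2. P. Busch and S. P. Gudder, *Effects as functions on projective Hilbert space*, Lett. Math. Phys. 47 (1999), 329–337.
3. V. I. Chilin, A. V. Krygin and F. A. Sukochev, *Extreme points of convex fully symmetric sets of measurable operators*, Integral Equations Operator Theory 15 (1992), 186–226.
4. P. G. Dodds, B. de Pagter and F. A. Sukochev, *Noncommutative Integration and Operator Theory*, Birkhäuser, 2023.
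5. T. Fack and H. Kosaki, *Generalized s-numbers of τ-measurable operators*, Pacific J. Math. 123 (1986), 269–300.
6. K. Fang, Y. Gao, J. Huang and F. Sukochev, *Extreme points of the unit balls and isometries of noncommutative quasi-Banach Marcinkiewicz spaces*, arXiv:2610.01043.
7. K. Fang, J. Huang, K. Kudaybergenov and R. Xu, *Disjointness-preserving mappings on Calkin operator spaces and positive isometries*, arXiv:2607.26563.
8. J. Huang, F. Sukochev and D. Zanin, *Logarithmic submajorisation and order-preserving linear isometries*, J. Funct. Anal. 278 (2020), 108352.
9. R. V. Kadison, *Isometries of operator algebras*, Ann. of Math. 54 (1951), 325–338.
10. E. Nelson, *Notes on non-commutative integration*, J. Funct. Anal. 15 (1974), 103–116.
11. R. Wang and J. Luo, *Surjective linear isometries of noncommutative weak $L^p$*, arXiv:2611.39237.
12. F. J. Yeadon, *Isometries of non-commutative $L^p$-spaces*, Math. Proc. Cambridge Philos. Soc. 90 (1981), 41–50.
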